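\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\rB}{\mathbf{B}}
\newcommand{\rw}{\mathbf{w}}
\newcommand{\rx}{\mathbf{x}}
\newcommand{\rz}{\mathbf{z}}
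\newcommand{\rId}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Exact small ball asymptotics for fractional rough paths\\ and rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact logarithmic small ball asymptotics of differential equations driven by a fractional Brownian motion with Hurst index $H>1/4$, in the uniform norm and in every H\"older norm of order below $H$. The limit is the integral, along the centre of the ball, of the small ball constant of the equation with frozen coefficients. The vector fields are smooth, and no ellipticity, commutativity or bracket condition is imposed. The centre may be the solution driven by any geometric $H$-H\"older rough path, and in particular by any Cameron--Martin path.

We also prove that for $H\in(1/4,1/2]$ the enhanced fractional Brownian motion has a small ball constant in the homogeneous H\"older metric, and that this constant is the same at all of these centres.

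As an application, the formula holds around every Lipschitz curve under H\"ormander's condition of step less than $1/H$. It can fail at step $1/H$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a random path and let $\phi$ be a point of its support. The small ball problem asks for the behaviour of
$$
-\log \bP\big[\|Y-\phi\|\le\eps\big],\qquad \eps\to0 .
$$
We consider this problem for the solution of the Rough Differential Equation (RDE)
\begin{equation}\label{eq:RDE}
dY_t=V_0(Y_t)\,dt+V(Y_t)\,d\rB_t,\qquad Y_0=y_0\in\bR^m,
\end{equation}
where $V=(V_1,\dots,V_d)$ and $\rB$ is the lift of a $d$-dimensional fractional Brownian motion $B$ with Hurst index $H$. The support theorem and the Large Deviations Principle (LDP) for $Y$ are inherited from $\rB$ through the continuity of the It\^o--Lyons map. Small ball asymptotics are not inherited in this way. For Brownian motion and the uniform norm, continuity in a rough path H\"older metric bounds the quantity above by $\eps^{-a}$ only for $a>6$, while the true order is $\eps^{-2}$.

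Two examples indicate what to expect and where the difficulty lies. If $H=1/2$, $d=1$ and $v$ is continuous, a time change gives
$$
-\eps^2\log\bP\Big[\sup_{t\le1}\Big|\int_0^t v_s\,dB_s\Big|\le\eps\Big]\longrightarrow\int_0^1\frac{\pi^2}{8}v_t^2\,dt .
$$
This suggests that one should freeze the coefficients of \eqref{eq:RDE} along $\phi$ and add up the local costs. Now let $Y$ consist of a planar fractional Brownian motion and its L\'evy area, and let $\phi=0$. The frozen equation does not see the area. Heuristically, a path confined to a ball of radius $\eps$ sweeps out an area of order $\pm\eps^2$ in each time $\eps^{1/H}$, for a total of order $\eps^{2-1/(2H)}$. When $H<1/2$ this is much larger than the radius of the ball. One therefore has to control the iterated integrals as well, and to show that doing so has no cost at leading order.

\subsubsection*{Small ball probabilities}

For Gaussian measures the subject is surveyed in \cite{LS01}. The small ball constant of Brownian motion in H\"older norms was obtained in \cite{BR92}, and the order of decay for fractional Brownian motion in \cite{KLS95}. Existence of the fractional constant is proved in \cite{LL98} for the uniform norm and in \cite{LS05} for a large class of seminorms. The fractional proofs rest on Anderson's inequality, and so on the convexity of the ball.

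\subsubsection*{Tube probabilities for differential equations}

For elliptic diffusions, precise tube asymptotics are classical \cite{TW81,FK82}. For degenerate diffusions there are tube estimates under a strong H\"ormander condition \cite{BCP19} and small deviation results on the Heisenberg group \cite{CG22}. Freezing of coefficients is used for the stochastic heat equation in \cite{AJM21}. All of these works have the Markov property or It\^o calculus at their disposal. For fractional noise, Onsager--Machlup functionals are found in \cite{MN02,ZJL26} when the noise coefficient does not depend on the state, so that Girsanov's theorem leads back to a Gaussian ball.

\subsubsection*{Rough paths and enhanced Gaussian measures}

The rough path approach to support theorems and LDPs began with \cite{LQZ02}; see \cite{MS06,FV10} for fractional noise. Small ball probabilities of Gaussian rough paths were first studied by Salkeld \cite{Sal20}, whose paper is our starting point. For enhanced fractional Brownian motion and $1/3<\alpha<H$, it gives the order $\eps^{-1/(H-\alpha)}$ for the $\alpha$-H\"older ball around the identity. It does not treat the existence of a constant, the range $H\le1/3$, or the solutions of RDEs.

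\subsubsection*{Our contributions}

Section \ref{sec:prelim} collects notation and the known results that we use. Section \ref{sec:ineq} proves inequalities that allow us to concatenate non-convex events in spite of the memory of the noise.

The main results are in Section \ref{sec:SBP}. Theorem \ref{thm:RDE} states that for all $H\in(1/4,1)$, all $\alpha\in[0,H)$ and all smooth vector fields,
$$
\lim_{\eps\to0}\eps^{\frac1{H-\alpha}}\log\bP\big[\|Y-\phi\|_\alpha\le\eps\big]=-\int_0^1\kappa\big(V(\phi_t)\big)\,dt .
$$
Here $\kappa(A)$ is the small ball constant of the Gaussian process $AB$, and $\phi$ is the solution driven by any geometric $H$-H\"older rough path. This is a small ball counterpart of the Freidlin--Wentzell theorem and a sharp quantitative form of the support theorem. Theorem \ref{thm:RP} establishes the small ball constant of $\rB$ itself. Section \ref{sec:curves} applies Theorem \ref{thm:RDE} to curves that need not be horizontal.

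The lower bounds come from one observation. By the pigeonhole principle, a set of paths of duration $L$ with polynomially bounded signatures has a subset on which the signature is almost constant, and passing to this subset costs only a power of $L$. A path from the subset, followed by the time reversal of another, has almost trivial signature. Thus the iterated integrals can be cancelled at no exponential cost.

The pairing is in the spirit of Hammersley's construction of self-avoiding polygons \cite{Ham61}. Our control of the memory is related to the admissible pasts of Hairer \cite{Hai05}. The superadditivity argument in Lemma \ref{lem:kappa} comes from \cite{LL98,LS05}, and the use of a correlation inequality to add inexpensive constraints comes from \cite{Li99}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $H\in(1/4,1)$, $\alpha\in[0,H)$ and
$$
\gamma:=\frac1{H-\alpha}>1 .
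$$
We write $|\cdot|$ for the Euclidean norm on $\bR^d$, for an arbitrary fixed norm on $\bR^m$, and for the induced operator norm. For a path $w$ on $I=[a,b]$ we set $w_{s,t}=w_t-w_s$ and
$$
\|w\|_{0;I}=\sup_{t\in I}|w_{a,t}|,\qquad \|w\|_{\beta;I}=\sup_{s\ne t\in I}\frac{|w_{s,t}|}{|t-s|^\beta}\quad(\beta>0).
$$
We omit $I$ when it is $[0,1]$. The shifted path $u\mapsto w_{s,s+u}$ is denoted by $w^{[s]}$, and $C_0[0,L]$ is the space of continuous paths $[0,L]\to\bR^d$ started at $0$. Constants $C$ may depend on the dimensions, the exponents, the norm, the vector fields and the centre of the ball. Any other dependence is indicated.

\subsection{Gaussian theory}

Let $X$ be a centred Gaussian vector with Cameron--Martin space $\mathcal H$. We use the following facts, for which see \cite{Bog98,Roy14}. The sets $S,S'$ are closed, convex and symmetric.
\begin{itemize}
\item \emph{Anderson's inequality.} $\bP[X+x\in S]\le\bP[X\in S]$ for every $x$.
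\item \emph{Royen's inequality.} $\bP[X\in S\cap S']\ge\bP[X\in S]\,\bP[X\in S']$.
\item \emph{Borell's inequality.} If $N$ is an almost surely finite measurable seminorm, bounded by $\varsigma$ on the unit ball of $\mathcal H$, then $\bP[N(X)>\bE N(X)+\varsigma z]\le e^{-z^2/2}$ for $z\ge0$.
\end{itemize}
Let $E$ be a Borel set of positive probability and $h\in\mathcal H$. The Cameron--Martin formula and H\"older's inequality give $\bP[X+h\in E]\le\bP[X\in E]^{1/q}\exp\big(\|h\|_{\mathcal H}^2/(2q-2)\big)$ for $q>1$. Optimising over $q$, and exchanging the roles of the two events, gives
\begin{equation}\label{eq:CM}
\big|\Psi(\bP[X+h\in E])-\Psi(\bP[X\in E])\big|\le\|h\|_{\mathcal H}/\sqrt2,\qquad \Psi(x):=\sqrt{-\log x}.
\end{equation}

We take $B$ to be two-sided, with the Mandelbrot--Van Ness representation in terms of a Brownian motion $W$. The increments of $B$ and of $W$ before time $a$ generate the same completed $\sigma$-algebra $\cF_a$. For $u\ge0$,
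\begin{equation}\label{eq:split}
B_{a,a+u}=R^a_u+M^a_u,\qquad R^a_u=c_H\int_a^{a+u}(a+u-s)^{H-\frac12}dW_s,\qquad M^a_u=\bE[B_{a,a+u}\,|\,\cF_a].
\end{equation}
The Riemann--Liouville process $R^a$ is independent of $\cF_a$ and has the law of $R:=R^0$. Conditional probabilities given $\cF_a$ always refer to the law of $R^a+M^a$ with $M^a$ frozen. The path $M^a$ is smooth on $(0,\infty)$, and
\begin{equation}\label{eq:MW}
\partial_uM^a_u=c_H\big(H-\tfrac12\big)\int_{-\infty}^a(a+u-s)^{H-\frac32}dW_s .
\end{equation}
We also need the prediction formula of \cite{GN96,NP00,SV17}. For $0<L\le\infty$, the function $M_L(u)=\bE[B_u\,|\,B_s,\,-L\le s\le0]$ vanishes at $0$ and has derivative
\begin{equation}\label{eq:pred}
M_L'(u)=\frac{\cos\pi H}{\pi}\int_0^L\Big(\frac{r(L-r)}{u(L+u)}\Big)^{\frac12-H}\frac{d_rB_{-r}}{u+r},\qquad u>0 .
\end{equation}
For $L=\infty$ the ratio $(L-r)/(L+u)$ is read as $1$, and $M_\infty=M^0$.

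Finally, the Gaussian small ball estimates of \cite{KLS95,LS01} and scaling give, for $0\le a<H$,
\begin{equation}\label{eq:KLS}
-\log\bP\big[\|B\|_{a;[0,L]}\le K\big]\le CLK^{-1/(H-a)}\qquad\text{whenever }L\ge K^{1/(H-a)}.
\end{equation}

\subsection{Rough paths}

The facts in this subsection can be found in \cite[Chapters 7--11 and 15]{FV10}.

\subsubsection{Algebraic material}

Let $G=G^4(\bR^d)$ be the free nilpotent group of step $4$, with identity $\rId$ and dilations $\delta_\lambda$. The Carnot--Carath\'eodory norm $\|g\|$ is the length of a shortest path with signature $g$. It is symmetric and subadditive. For $n\le4$, $\|g\|_n\le\|g\|$ denotes the norm of the projection of $g$ to step $n$. For $\rho\le r$, a ball of radius $r$ can be partitioned into at most $(Cr/\rho)^C$ Borel sets of diameter at most $\rho$ for the metric $\|g^{-1}g'\|$.

The $i$-th tensor level of $b^{-1}eb-\rId=b^{-1}(e-\rId)b$ is at most $C\|e\|_n\max(\|e\|_n,\|b\|_n)^{i-1}$ for $i\le n$. The equivalence of homogeneous norms then gives
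\begin{equation}\label{eq:conj}
\|b^{-1}eb\|_n\le C\big(\|e\|_n+\|e\|_n^{1/n}\|b\|_n^{1-1/n}\big).
\end{equation}
Since $aeb=ab\,(b^{-1}eb)$, this bounds the effect of deleting a factor $e$ from a product.

\subsubsection{Geometric rough paths and differential equations}

A rough path is a continuous $G$-valued path $\rx$ of finite $p$-variation for some $p<4$. Its levels above $\lfloor p\rfloor$ are given by Lyons' extension theorem. We write $x$ for its first level and $\rx_{s,t}=\rx_s^{-1}\rx_t$, for $s,t$ in either order. We set $\|\rx\|_{\beta;I}=\sup_{s\ne t\in I}\|\rx_{s,t}\|/|t-s|^\beta$.

\begin{definition}
Let $\cX$ be the set of geometric $H$-H\"older rough paths on $[0,1]$. These are the paths $\rx:[0,1]\to G$ with $\rx_0=\rId$ and $\|\rx_{s,t}\|=o(|t-s|^H)$ uniformly as $|t-s|\to0$.
\end{definition}

The Young lift of every Cameron--Martin path $h$ of $B$ lies in $\cX$. Indeed, the $\varrho$-variation of $h$ on $[s,t]$ is at most $C\|h\|_{\mathcal H}|t-s|^H$, where $\varrho=1/(2H)$ if $H\le1/2$ and $\varrho=1/H$ otherwise. In both cases $\varrho<2$, and smooth paths are dense in $\mathcal H$.

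We extend $\rx\in\cX$ to be constant after time $1$ and put $\rx^T_t=\delta_{T^H}\rx_{t/T}$. For every fixed $\Lambda$,
\begin{equation}\label{eq:centre}
\|\rx^T_{s,t}\|\le C|t-s|^H\quad(s,t\ge0),\qquad \lim_{T\to\infty}\ \sup_{0<|t-s|\le\Lambda}\frac{\|\rx^T_{s,t}\|}{|t-s|^H}=0 .
\end{equation}

A drift is included by adjoining time to the driver, as coordinate $0$, by Young integration. Suppose that $dy=U(y)\,d\rz$, where $U=(U_0,\dots,U_d)$ is in $C_b^\infty$. The flow maps are Lipschitz, uniformly on compact time intervals. The Euler estimate \cite[Corollary 10.15]{FV10} states that
\begin{equation}\label{eq:Euler}
\Big|y_{s,t}-\sum_{1\le|I|\le4}(U_I\mathrm{Id})(y_s)\langle\rz_{s,t},e_I\rangle\Big|\le Cq^5,\qquad q:=\|U\|_{C_b^5}\|\rz\|_{p\text{-var};[s,t]} .
\end{equation}
Here $I=i_1\cdots i_k$ is a word and $U_I=U_{i_1}\cdots U_{i_k}$ is a differential operator. In particular $y_{s,t}=U(y_s)z_{s,t}+O(q^2)$ when $q\le1$.

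\subsubsection{The lift of fractional Brownian motion}

Fix $p\in(1/H,4)$. For a path $w$ on an interval with dyadic end points, its lift $\rw$ is the $p$-variation limit of the signatures of its dyadic piecewise linear interpolations. If there is no limit, all norms of $\rw$ are set to $\infty$. The lift commutes with dyadic time shifts. The reversal $u\mapsto w_{L-u}-w_L$ of a path on $[0,L]$ has lift $(u,v)\mapsto\rw_{L-u,L-v}$.

Let $\beta\in(1/4,H)$. If $h$ is absolutely continuous, the lift of $w+h$ is the translation $T_h\rw$, and
\begin{equation}\label{eq:transl}
\|T_h\rw\|_{\beta;I}\le C\Big(\|\rw\|_{\beta;I}+\sup_{s<t\in I}|t-s|^{-\beta}\int_s^t|h'_u|\,du\Big).
\end{equation}

The lift $\rB$ exists almost surely \cite{CQ02}, and $\|\rB\|_{\beta}$ has a Gaussian tail. Its law is invariant under time shifts, reversal and the scaling $\rB_t\mapsto\delta_{T^H}\rB_{t/T}$. Its support in the $\beta$-H\"older topology contains the lift of every Lipschitz path \cite[Section 15.8]{FV10}.

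\section{Enhanced Gaussian inequalities}\label{sec:ineq}

We first compare conditional and unconditional probabilities. We then use the comparison to make $\rB$ follow a given rough path for a long time.

\subsection{Translation inequalities}\label{sec:translation}

In this subsection $\nu$ is any number with $0<\nu<\min(H,1-H)$. Define
$$
\omega(s)=\max(s^{H-\nu},s^{H+\nu}),\qquad \tau_a=\sup_{s>0}\frac{|B_{a-s,a}|}{\omega(s)} .
$$
The function $\omega$ is increasing, $\omega(s)/s$ is decreasing, and $\omega(uv)\le\omega(u)\omega(v)$. The variable $\tau_a$ is finite by the law of the iterated logarithm, so it has a Gaussian tail. Fix $K_0\ge1$ with $\bP[\tau_0\le K_0]\ge1/2$. We call a path $w$ on $[a,b]$ \emph{$K$-tame} if
$$
|w_{a,a+s}|\le K\omega(s)\quad\text{and}\quad|w_{b-s,b}|\le K\omega(s)\qquad\text{for }0\le s\le b-a .
$$

\begin{lemma}\label{lem:past}
\begin{enumerate}[(i)]
\item For $i=0,1,2$ and $u>0$, we have $|\partial_u^iM^a_u|\le C\tau_a\,\omega(u)u^{-i}$.
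\item Let $K\ge1$, $\rho\ge0$ and $L>0$. Let $F$ be an event of positive probability, determined by the increments of $B$ on $[\rho,\rho+L]$, on which $B$ is $K$-tame on this interval. Then $\bP[\tau_0\le CK\,|\,F]\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=\frac12-H$, and suppose that $B$ is $K$-tame on $[-L,0]$. Split the integral \eqref{eq:pred} at $L/2$ and integrate by parts, with primitive $B_{-r}$ on the first half and $B_{-r}-B_{-L}$ on the second. The boundary terms at $0$ and $L$ vanish because $\lambda+H-\nu>0$. With $\bar r=\min(r,L-r)$, the derivative of $r^\lambda(L-r)^\lambda/(u+r)$ is at most $CL^\lambda\bar r^{\lambda-1}/(u+\bar r)$ in absolute value. Including the boundary terms at $L/2$, we get
$$
|M_L'(u)|\le CK\Big(\frac{L}{u(L+u)}\Big)^{\lambda}\int_0^L\frac{r^{\lambda-1}\omega(r)}{u+r}\,dr
\le CK\frac{\omega(u)}u\Big(\frac L{L+u}\Big)^{\lambda}\int_0^{L/u}\frac{v^{\lambda-1}\omega(v)}{1+v}\,dv .
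$$
The last integral is at most $C\min(1,L/u)^{1/2-\nu}$. Since $\lambda+\frac12-\nu=1-H-\nu>0$,
\begin{equation}\label{eq:ML}
|M_L'(u)|\le CK\omega(u)/u .
\end{equation}
For $L=\infty$ there is no second half, and the same calculation applies with $K=\tau_0$. A further derivative of the kernel in $u$ costs a factor $C/u$. Integrating \eqref{eq:ML} gives the case $i=0$. This proves (i).

For (ii), let $\hat B_{-s}$ be the conditional mean of $B_{-s}$ given the increments on $[\rho,\rho+L]$. By \eqref{eq:ML} and time reversal, on $F$ we have
$$
|\hat B_{-s}|\le CK\int_\rho^{\rho+s}\frac{\omega(u)}u\,du\le CK\omega(s).
$$
The process $(B_{-s}-\hat B_{-s})_{s\ge0}$ is independent of those increments. By Anderson's inequality, it is bounded by $K_0\omega(s)$ for all $s$ with probability at least $\bP[\tau_0\le K_0]\ge1/2$.
\end{proof}

The next result requires neither convexity nor symmetry of the event.

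\begin{proposition}[Comparison inequality]\label{pro:compare}
Let $K\ge1$ and $0<\rho\le1\le L$, and put $\Delta=K(\rho^{-\nu}+L^\nu)$. Let $E\subset C_0[0,L]$ be a Borel set with $\bP[B\in E]>0$. On the event $\{\tau_a\le K\}$,
\begin{equation}\label{eq:compR}
\big|\Psi(\bP[B^{[a+\rho]}\in E\,|\,\cF_a])-\Psi(\bP[R^{[\rho]}\in E])\big|\le C\Delta .
\end{equation}
If every path in $E$ is $K$-tame, then on the same event
\begin{equation}\label{eq:compB}
\big|\Psi(\bP[B^{[a+\rho]}\in E\,|\,\cF_a])-\Psi(\bP[B\in E])\big|\le C\Delta .
\end{equation}
\end{proposition}

\begin{proof}
A function $h\in C^2_c((0,\infty))$ is the fractional integral of order $H+\frac12$ of its Liouville derivative of that order, and this derivative vanishes on $(-\infty,0]$. By Plancherel's theorem, the Cameron--Martin norm of $h$ for $R$ is at most $C(\int|\xi|^{2H+1}|\hat h(\xi)|^2d\xi)^{1/2}$. If $h$ is supported in $[r/2,2r]$, then by scaling this is at most $Cr^{-H}(\sup|h|+r^2\sup|h''|)$.

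Take a smooth partition of unity $\chi(2^{-i}u)$, $i\in\mathbb Z$, on $(0,\infty)$, with $\chi$ supported in $[1/2,2]$. Let $h$ be the sum of the functions $\chi(2^{-i}u)M^a_u$ over those $i$ for which $[2^{i-1},2^{i+1}]$ meets $[\rho,\rho+L]$. Then $h=M^a$ on $[\rho,\rho+L]$. By Lemma \ref{lem:past}(i), its Cameron--Martin norm is at most $CK\sum_i2^{\nu|i|}\le C\Delta$. Now \eqref{eq:compR} follows from \eqref{eq:split} and \eqref{eq:CM}.

For \eqref{eq:compB}, let $F=\{B^{[\rho]}\in E\}$ and $F'=\{\tau_0\le CK\}$, where $C\ge K_0$ is as in Lemma \ref{lem:past}(ii). Then
$$
\frac{\bP[F\,|\,F']}{\bP[F]}=\frac{\bP[F'\,|\,F]}{\bP[F']}\in[\tfrac12,2].
$$
By \eqref{eq:compR} with $a=0$, $\Psi(\bP[F\,|\,F'])$ is within $C\Delta$ of $\Psi(\bP[R^{[\rho]}\in E])$. Hence the same is true of $\Psi(\bP[F])=\Psi(\bP[B\in E])$, and \eqref{eq:compB} follows from \eqref{eq:compR}.
\end{proof}

\subsection{Tail inequalities}

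From now on, unless stated otherwise, we fix $\nu>0$ so small that
\begin{equation}\label{eq:nu}
\nu\le\frac1{1024\gamma},\qquad\nu<1-H,\qquad\beta:=H-\nu>\frac14 .
\end{equation}
In particular $\beta-\alpha\ge1/(2\gamma)$.

\begin{lemma}\label{lem:tails}
\begin{enumerate}[(i)]
\item For dyadic $a$ and $z\ge0$, we have $\bP\big[\|\rB\|_{\beta;[a,a+1]}>C(z+\tau_a)\,\big|\,\cF_a\big]\le Ce^{-z^2}$.
\item For $L\ge1$, we have $\bP[\|\rB\|_{\beta;[0,L]}>L]\le C\exp(-L^{3/2}/C)$.
\item Let $\mu>(H-\frac12)_+$. Let $N_T$ be the number of integers $a\in[0,T)$ with $\|\rB\|_{\beta;[a,a+1]}>T^\mu$. There is $\delta>0$ such that $T^{-1}\log\bP[N_T>T^{1-\delta}]\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\pi_a=\sup_{0<u\le1}u^{1-\beta}|\partial_uM^a_u|$. Then $\pi_a\le C\tau_a$, and the length of $M^a$ over $[s,t]\subset[0,1]$ is at most $4\pi_a|t-s|^\beta$. Thus $R^a$ has a lift on $[0,1]$. If $\xi_a$ is its $\beta$-H\"older norm, \eqref{eq:transl} gives
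$$
\xi_a\le C(\|\rB\|_{\beta;[a,a+1]}+\pi_a),\qquad\|\rB\|_{\beta;[a,a+1]}\le C(\xi_a+\pi_a).
$$
So $\xi_a$ has a Gaussian tail. It is independent of $\cF_a$, which proves (i). Part (ii) holds because $\|\rB\|_{\beta;[0,L]}$ has the law of $L^\nu\|\rB\|_\beta$.

For (iii), choose $\mu'$ with $(H-\frac12)_+<\mu'<\mu$. The variables $\xi_0,\xi_1,\dots$ are independent, so $\bP[\sum_{a<T}\xi_a^2>T^{1+2\mu'}]\le\exp(CT-T^{1+2\mu'}/C)$.

Next, $\Pi=(\sum_{a<T}\pi_a^2)^{1/2}$ is a seminorm of $W$ with $\bE\Pi\le C\sqrt T$. Replace $dW_s$ in \eqref{eq:MW} by $f(s)\,ds$, where $\|f\|_{L^2(\bR)}\le1$. The Cauchy--Schwarz inequality on each unit interval gives
$$
\pi_a(f)\le C\sum_{k\ge1}k^{H-\frac32}\|f\|_{L^2[a-k,a-k+1]} .
$$
Use Young's convolution inequality for the terms $k\le T$ and the Cauchy--Schwarz inequality for the others. For $T\ge2$ this yields $\Pi(f)\le CT^{(H-1/2)_+}\log T$. By Borell's inequality, $T^{-1}\log\bP[\Pi^2>T^{1+2\mu'}]\to-\infty$. Outside the two exceptional events, $N_T\le CT^{1-2(\mu-\mu')}$.
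\end{proof}

\subsection{A gluing inequality}

For an integer $L\ge2$, let $\rho$ be the power of $2$ in $(\frac12L^{-128\gamma},L^{-128\gamma}]$. We call $e\in G$ \emph{tiny} if $\|e\|\le CL\rho^{1/4}$. By \eqref{eq:conj},
\begin{equation}\label{eq:tiny}
\|b^{-1}eb\|\le CL^{7/4}\rho^{1/16}\le CL^{-6\gamma}\qquad\text{if $e$ is tiny and }\|b\|\le CL^2 .
\end{equation}
Thus, in a product of boundedly many factors of norm at most $CL^2$, the tiny factors can be deleted with an error of at most $CL^{-6\gamma}$.

\begin{definition}
A \emph{pattern of length $L$} is a Borel set $E\subset C_0[0,L]$ such that for all $w,w'\in E$,
$$
w\text{ is $L^{1/8}$-tame},\qquad\|\rw\|_{\beta;[0,L]}\le L,\qquad\|\rw_{0,L}^{-1}\rw'_{0,L}\|\le\rho .
$$
\end{definition}

\begin{lemma}\label{lem:pigeon}
Let $E\subset C_0[0,L]$ be a Borel set of $L^{1/8}$-tame paths, and let $\Sigma\subset[0,L]$ be a finite set containing $L$. Then $E$ contains a pattern $E'$ such that $\|\rw_{0,s}^{-1}\rw'_{0,s}\|\le\rho$ for all $w,w'\in E'$ and $s\in\Sigma$, and
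$$
\bP[B\in E']\ge L^{-C|\Sigma|}\big(\bP[B\in E]-C\exp(-L^{3/2}/C)\big).
$$
\end{lemma}

\begin{proof}
Discard the paths with $\|\rw\|_{\beta;[0,L]}>L$, using Lemma \ref{lem:tails}(ii). For the others, $\|\rw_{0,s}\|\le L^2$. Partition the ball of radius $L^2$ into $L^C$ cells of diameter at most $\rho$. Keep the most probable assignment of cells to $(\rw_{0,s})_{s\in\Sigma}$.
\end{proof}

Let $\rx\in\cX$. The discrepancy between the noise and the rescaled centre is
\begin{equation}\label{eq:g}
g_t=(\rx^T_{0,t})^{-1}\rB_{0,t},\qquad\text{so that}\qquad\rB_{s,t}=g_s^{-1}\,\rx^T_{s,t}\,g_t .
\end{equation}
Set $\ell=2L+1+3\rho$, $t_j=j\ell$ and $J=\lceil T/\ell\rceil$. We divide each \emph{cycle} $[t_j,t_{j+1}]$ into six consecutive pieces, with the following names and lengths:
$$
\underbrace{\text{junction}}_{\rho},\ \underbrace{\text{correction}}_{1},\ \underbrace{\text{junction}}_{\rho},\ \underbrace{\text{forward}}_{L},\ \underbrace{\text{junction}}_{\rho},\ \underbrace{\text{backward}}_{L}.
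$$
The forward and backward pieces are the \emph{main pieces}.

\begin{proposition}[Gluing inequality]\label{pro:glue}
Let $\rx\in\cX$, $\eta\in(0,1)$ and $\Theta\ge1$. The following holds for every sufficiently large $L$ and then for every sufficiently large $T$. Let $E_0,\dots,E_{J-1}$ be patterns of length $L$ with $\bP[B\in E_j]\ge e^{-\theta_jL}$, where $0\le\theta_j\le\Theta$. Then there is an event of probability at least $\frac12\exp\big(-\ell\sum_{j<J}(\theta_j+\eta)\big)$ on which:
\begin{enumerate}[(i)]
\item in cycle $j<J$, the increments of $B$ on the forward piece form a path in $E_j$, and those on the backward piece form the reversal of a path in $E_j$;
\item the $\beta$-H\"older norm of $\rB$ is at most $L$ on each junction and at most $2\eta$ on each correction;
\item $\|g_{t_j}\|\le\eta$ for all $j\le J$.
\end{enumerate}
\end{proposition}

For large $L$ we have $L\rho^{\beta-\alpha}\le L^{-63}\le\eta$. So (ii) implies that
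\begin{equation}\label{eq:short}
\|\rB_{s,t}\|\le2\eta|t-s|^\alpha\qquad\text{within each junction and each correction.}
\end{equation}

\begin{proof}
For $\|g\|\le\eta$, let
$$
S_g=\big\{w\in C_0[0,1]:\ \|\rw\|_\beta<2\eta,\ \|g\,\rw_{0,1}\|<\eta/2\big\}.
$$
These are open conditions on $\rw$. They are met by a shortest path with signature $g^{-1}$, run at constant speed. By the support theorem, $\bP[B\in S_g]>0$. This probability is lower semicontinuous in $g$ by Fatou's lemma, so it is bounded below by some $c_\eta>0$.

We prescribe (i) and the bound on the junctions. In addition, we prescribe that the $j$-th correction lies in $S_{g_{t_j}}$.

\emph{The prescription implies (iii).} Suppose that $\|g_{t_j}\|\le\eta$, as is the case for $j=0$. Then
$$
g_{t_{j+1}}=(\rx^T_{t_j,t_{j+1}})^{-1}\,g_{t_j}\,e_1\,\mathbf v_{0,1}\,e_2\,\rw_{0,L}\,e_3\,(\rw'_{0,L})^{-1},
$$
where $v\in S_{g_{t_j}}$, $w,w'\in E_j$, and the junction increments $e_i$ are tiny. Moreover $\rw'_{0,L}=\rw_{0,L}e_4$ with $e_4$ tiny. By \eqref{eq:tiny} and \eqref{eq:centre},
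$$
\|g_{t_{j+1}}\|\le o(1)+\eta/2+CL^{-6\gamma}\le\eta .
$$

\emph{The prescription controls the past.} We work on $\{\tau_0\le K_0\}$. Let $a$ be the right end of a correction or of a main piece, and suppose that the prescription holds up to time $a$. We claim that
\begin{equation}\label{eq:tau}
\tau_a\le CL^{1/8}.
\end{equation}
Corrections and main pieces are $2L^{1/8}$-tame and have length at least $1$. This bounds $|B_{a-s,a}|/\omega(s)$ for $s\le1$. For $1\le s\le a$, the interval $[a-s,a]$ consists of a final portion of one piece, at most ten whole pieces, and a run of whole cycles. Each of the first two kinds contributes at most $2L^{1/8}\omega(s)$. The run contributes at most $2\eta+Cs^H$, by \eqref{eq:g} and (iii). For $s>a$, the negative times add at most $K_0\omega(s)$. This proves \eqref{eq:tau}.

\emph{The probability.} We reveal one junction and the piece following it at a time. Below, $C'$ depends on $\eta$ and $\Theta$ but not on $L$ or $T$. By \eqref{eq:tau} we may apply \eqref{eq:compB} with $K=CL^{1/8}$, and \eqref{eq:nu} gives $\Delta\le CL^{1/4}$. Reversal preserves both tameness and the law of $B$. Hence the conditional probability that a main piece is as prescribed is at least
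$$
\exp\big(-(\sqrt{\theta_jL}+CL^{1/4})^2\big)\ge\exp(-\theta_jL-C'L^{3/4}).
$$
For a correction it is at least $\exp(-C'L^{1/2})$, since $g_{t_j}$ is $\cF_{t_j}$-measurable. By Lemma \ref{lem:tails}(i), the preceding junction violates its bound with conditional probability at most $C\exp(-L^2/C)$, which is negligible in comparison. Each cycle therefore succeeds with conditional probability at least
$$
\exp(-2\theta_jL-C'L^{3/4})\ge\exp(-\ell(\theta_j+\eta)).
$$
Multiply these bounds and use $\bP[\tau_0\le K_0]\ge1/2$.
\end{proof}

\section{Small ball probabilities for RDEs and enhanced processes}\label{sec:SBP}

For a matrix $A\in\bR^{m\times d}$, define the Gaussian small ball constant
\begin{equation}\label{eq:kappa}
\kappa(A):=-\lim_{\eps\to0}\eps^\gamma\log\bP\big[\|AB\|_\alpha\le\eps\big].
\end{equation}
Lemma \ref{lem:kappa} shows that the limit exists, is continuous in $A$, and is positive for $A\ne0$. Our main result says that these constants determine the small ball probabilities of the nonlinear equation.

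\begin{theorem}\label{thm:RDE}
Let $H\in(\frac14,1)$, $\alpha\in[0,H)$ and $V_0,\dots,V_d\in C_b^\infty(\bR^m;\bR^m)$. Let $Y$ solve \eqref{eq:RDE}. Let $\rx\in\cX$ and let $\phi$ solve $d\phi=V_0(\phi)\,dt+V(\phi)\,d\rx$ with $\phi_0=y_0$. Then
\begin{equation}\label{eq:main}
\lim_{\eps\to0}\eps^{\frac1{H-\alpha}}\log\bP\big[\|Y-\phi\|_\alpha\le\eps\big]=-\int_0^1\kappa\big(V(\phi_t)\big)\,dt .
\end{equation}
\end{theorem}

The second result concerns the homogeneous H\"older metric of step $n$,
$$
d_{\alpha;I}(\rx,\rw)=\sup_{s<t\in I}\frac{\|\rx_{s,t}^{-1}\rw_{s,t}\|_n}{|t-s|^\alpha}.
$$

\begin{theorem}\label{thm:RP}
Let $H\in(\frac14,\frac12]$, $n\in\{2,3\}$ and $(1-\frac1n)H<\alpha<H$. There is a constant $\fc=\fc(H,\alpha,d,n)\in(0,\infty)$ such that for every $\rx\in\cX$,
$$
\lim_{\eps\to0}\eps^{\frac1{H-\alpha}}\log\bP\big[d_\alpha(\rx,\rB)\le\eps\big]=-\fc .
$$
\end{theorem}

This covers both rough path regimes: $n=2$ with $\frac13<\alpha<H\le\frac12$, and $n=3$ with $\frac14<\alpha<H\le\frac13$.

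\begin{example}
If $d=1$, then $\kappa(A)=\kappa_1|A|^\gamma$, where $\kappa_1$ is the small ball constant of a real fractional Brownian motion. If $H=1/2$, $\alpha=0$ and $A\ne0$, then $\kappa(A)$ is the principal Dirichlet eigenvalue of minus one half of the Laplacian on $\{z\in(\ker A)^\perp:|Az|<1\}$. In Theorem \ref{thm:RDE} the rank of $V(\phi_t)$ may change with $t$.
\end{example}

\begin{remark}
Independence of the centre in Theorem \ref{thm:RP} does not follow directly from the Cameron--Martin formula, because $d_\alpha$ is not translation invariant, contrary to a statement in \cite[Section 2.2.3]{Sal20}. Indeed, at step $2$,
$$
\exp(-\lambda e_1)\exp(\lambda e_1+e_2)=\exp\big(e_2-\tfrac\lambda2[e_1,e_2]\big).
$$
So the distance between the lifts of $t\mapsto\lambda te_1$ and $t\mapsto\lambda te_1+te_2$ is unbounded in $\lambda$. Our proofs do not use the enhanced inequalities of \cite{Sal20}.
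\end{remark}

\subsection{Preliminaries}

Put $[w]_I=\|w\|_{\alpha;I}$ if $\alpha>0$, and $[w]_I=\min_z\sup_{t\in I}|w_t-z|$ if $\alpha=0$. This seminorm depends only on increments, increases with $I$, and is at most $\|w\|_{\alpha;I}$. Let
$$
\fr_A(L)=-\log\bP\big[[AR]_{[0,L]}\le1\big].
$$
By \eqref{eq:split} and Anderson's inequality, for any $\cF_a$-measurable matrix $A$,
\begin{equation}\label{eq:And}
\bP\big[[AB]_{[a,a+L]}\le1\,\big|\,\cF_a\big]\le e^{-\fr_A(L)} .
\end{equation}

\begin{lemma}\label{lem:kappa}
The limit \eqref{eq:kappa} exists and is finite. The function $\kappa$ is continuous, positive away from $0$, and homogeneous of degree $\gamma$. Moreover, $2^{-i}\fr_A(2^i)\to\kappa(A)$ uniformly on bounded sets of matrices.
\end{lemma}

\begin{proof}
The bound \eqref{eq:And} also holds with $R$ in place of $B$, so $\fr_A$ is superadditive. For the moment define $\kappa(A)=\lim_L\fr_A(L)/L=\sup_L\fr_A(L)/L$. It is positive if $A\ne0$, and it is homogeneous because $\fr_{\lambda A}(L)=\fr_A(\lambda^\gamma L)$.

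Let $b_A(L)=-\log\bP[[AB]_{[0,L]}\le1]$. By \eqref{eq:And}, $\fr_A\le b_A$, so $\kappa(A)\le C|A|^\gamma$ by \eqref{eq:KLS}. In the other direction, \eqref{eq:compR} with $a=0$, $\rho=1$ and $K=K_0$ gives
$$
\sqrt{b_A(L)}\le\sqrt{\fr_A(L+1)}+CL^\nu .
$$
Thus $b_A(L)/L\to\kappa(A)$. By scaling, this is \eqref{eq:kappa} for $\alpha>0$.

For $\alpha=0$, on the event $[AB]_{[0,L]}\le1$ the minimising $z$ has $|z|\le1$. Approximating $z$ in a finite $\eta$-net and using Anderson's inequality gives
$$
\bP\big[\|AB\|_{0;[0,L]}\le1\big]\le e^{-b_A(L)}\le C_\eta\,\bP\big[\|AB\|_{0;[0,L]}\le1+\eta\big].
$$
Scaling and letting $\eta\to0$ proves \eqref{eq:kappa} in this case too.

Royen's inequality gives $\kappa(A+A')\le(1-\eta)^{-\gamma}\kappa(A)+C\eta^{-\gamma}|A'|^\gamma$ for $\eta\in(0,1)$, which implies continuity. Finally, the functions $A\mapsto2^{-i}\fr_A(2^i)$ are lower semicontinuous and increase to $\kappa$. Dini's theorem gives the uniform convergence.
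\end{proof}

We now rescale the equation. Put $\sigma=T^{-H}$, and let $y$ and $\varphi$ start at $y_0$ and solve
$$
dy=T^{-1}V_0(y)\,dt+\sigma V(y)\,d\rB,\qquad d\varphi=T^{-1}V_0(\varphi)\,dt+\sigma V(\varphi)\,d\rx^T .
$$
Then $\varphi_t=\phi_{t/T}$, and $y$ has the law of $Y_{\cdot/T}$. With $D=(y-\varphi)/\sigma$,
\begin{equation}\label{eq:scale}
\bP\big[\|Y-\phi\|_\alpha\le\lambda T^{-1/\gamma}\big]=\bP\big[\|D\|_{\alpha;[0,T]}\le\lambda\big].
\end{equation}

\begin{lemma}[Local linearisation]\label{lem:linear}
Fix $\Lambda\ge1$ and $\mu\in(0,H/2)$. As $T\to\infty$,
$$
\|D-V(y_a)B\|_{\beta;I}\to0,
$$
uniformly over intervals $I=[a,b]$ of length at most $\Lambda$ and realisations with $\|\rB\|_{\beta;I}\le\Lambda T^\mu$.
\end{lemma}

\begin{proof}
The rescaled vector fields have norm $O(\sigma)$. By \eqref{eq:Euler}, for $s,t\in I$,
$$
|y_{s,t}-\sigma V(y_s)B_{s,t}|\le C_\Lambda(T^{-1}+\sigma^2T^{2\mu})|t-s|^\beta .
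$$
In particular $|y_s-y_a|\le C_\Lambda\sigma T^\mu$, so the same bound holds with $V(y_a)$ in place of $V(y_s)$. Its right side is $o(\sigma)|t-s|^\beta$. Likewise, \eqref{eq:Euler} and \eqref{eq:centre} give $|\varphi_{s,t}|\le o(\sigma)|t-s|^\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:RDE}}

\begin{proof}
Let $\cI=\int_0^1\kappa(V(\phi_t))\,dt$. By \eqref{eq:scale}, it suffices to prove that for every $\eta\in(0,1)$,
\begin{align}
\limsup_{T\to\infty}T^{-1}\log\bP\big[\|D\|_{\alpha;[0,T]}\le1\big]&\le-(1+\eta)^{-\gamma}\cI+2\eta,\label{eq:UB}\\
\liminf_{T\to\infty}T^{-1}\log\bP\big[\|D\|_{\alpha;[0,T]}\le1+C\eta\big]&\ge-\cI-4\eta .\label{eq:LB}
\end{align}

\emph{Step 1: the upper bound.} By Lemma \ref{lem:kappa}, there is an integer $L$ such that
$$
\fr_{A/(1+\eta)}(L)\ge L\big((1+\eta)^{-\gamma}\kappa(A)-\eta\big)\qquad\text{whenever }|A|\le\sup|V| .
$$
For $0\le j<\lfloor T/L\rfloor$, define
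$$
F_j=\big\{|y_{jL}-\varphi_{jL}|\le T^{-1/\gamma},\ \ [V(y_{jL})B]_{[jL,(j+1)L]}\le1+\eta\big\}\in\cF_{(j+1)L} .
$$
By \eqref{eq:And} and the continuity of $\kappa$, for large $T$,
\begin{equation}\label{eq:Fj}
\bP[F_j\,|\,\cF_{jL}]\le\exp\Big(-L\big((1+\eta)^{-\gamma}\kappa(V(\varphi_{jL}))-2\eta\big)\Big).
\end{equation}
Since $H<1$, we can choose $\mu$ with $(H-\frac12)_+<\mu<H/2$. Suppose that $\|D\|_{\alpha;[0,T]}\le1$ and $N_T\le T^{1-\delta}$, in the notation of Lemma \ref{lem:tails}(iii). By Lemma \ref{lem:linear}, all but at most $T^{1-\delta}$ of the events $F_j$ occur. There are $e^{o(T)}$ possible sets of exceptional indices. For each of them, multiply the bounds \eqref{eq:Fj} over the remaining indices. The omitted indices change the exponent by $o(T)$. Convergence of the Riemann sums and Lemma \ref{lem:tails}(iii) now give \eqref{eq:UB}.

\emph{Step 2: the patterns.} The parameters are chosen in the order $\eta,K,L,T$. Constants $C$ depend on none of them, and $o(1)$ refers to $T\to\infty$.

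By \eqref{eq:KLS} and Royen's inequality, we can fix $K\ge1$ so that condition (b) below has probability at least $e^{-\eta L}$ for all large $L$. If $\alpha>0$, put $\Lambda=(K/\eta)^{1/\alpha}$ and take $L>2\Lambda$. Given a matrix $A$, consider the paths $w\in C_0[0,L]$ such that
\begin{enumerate}[(a)]
\item $\|Aw\|_{\alpha;[0,L]}\le1$;
\item $\|w\|_{0;[0,L]}\le K$ and $\|w\|_{\beta;[0,L]}\le K$;
\item $|w_L|\le\eta$ and $|\int_0^Lw_u\,du|\le\eta L$;
\item if $\alpha>0$, then $\|w\|_{\alpha;[0,\Lambda]}\le\eta$ and $\|w\|_{\alpha;[L-\Lambda,L]}\le\eta$.
\end{enumerate}
Each condition defines a closed symmetric convex set. Those in (c) have probability at least a negative power of $L$. Those in (d) have a positive probability that does not depend on $L$. By Royen's inequality, the intersection has probability at least $\exp(-L(\kappa(A)+\eta)-o(L))$. Its paths are $K$-tame by (b). For large $L$, Lemma \ref{lem:pigeon} with $\Sigma=\{L\}$ provides a pattern $E(A)$ that satisfies (a)--(d) and has probability at least $\exp(-L(\kappa(A)+2\eta))$.

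Choose a finite set of matrices such that for each $t\in[0,1]$ it contains an $A$ with $|A-V(\phi_t)|\le\eta/K$ and $|\kappa(A)-\kappa(V(\phi_t))|\le\eta$. Take $L$ large enough for all of them. Let $A_j=V(\varphi_{t_j})$, and let $E_j=E(A)$ for such an approximation $A$ of $A_j$. Proposition \ref{pro:glue}, with $\theta_j=\kappa(A_j)+3\eta$, gives an event $\Omega_T$ with
$$
\liminf_{T\to\infty}T^{-1}\log\bP[\Omega_T]\ge-\cI-4\eta .
$$
It remains to show that $\|D\|_{\alpha;[0,T]}\le1+C\eta$ on $\Omega_T$.

By (c) and \eqref{eq:short}, the total increment of $B$ over any piece is at most $2\eta$. By (b), the paths of $E_j$ satisfy $\|w\|_{\alpha;[0,L]}\le2K$. Together with (a) and (c), this gives, for each main piece $I$ of cycle $j$,
\begin{equation}\label{eq:cycle}
\|A_jB\|_{\alpha;I}\le1+C\eta,\qquad\|B\|_{0;[t_j,t_{j+1}]}\le CK,\qquad\Big|\int_{t_j}^{t_{j+1}}B_{t_j,t}\,dt\Big|\le C\eta\ell .
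\end{equation}

\emph{Step 3: errors do not accumulate.} We claim that on $\Omega_T$,
\begin{equation}\label{eq:nodes}
|D_{t_j}|\le C\eta\qquad\text{for all }j\le J .
\end{equation}
Let $c_j$ be a shortest path in $\bR^d$ with signature $g_{t_j}$. Its length is at most $\eta$. Let $\Gamma_j$ be the diffeomorphism obtained by solving $dz=\sigma V(z)\,dc_j$ along the whole of $c_j$, and put $Z_j=\Gamma_j^{-1}(y_{t_j})$. Then $Z_0=y_0$ and $|Z_j-y_{t_j}|\le C\eta\sigma$.

The point $Z_{j+1}$ is obtained from $Z_j$ by driving the vector fields $(T^{-1}V_0,\sigma V)$ with a concatenation of three paths: $(0,c_j)$, then $(t,\rB_t)$ on $[t_j,t_{j+1}]$, then the reversal of $(0,c_{j+1})$. We compare this driver with $(t,\rx^T_t)$ on $[t_j,t_{j+1}]$. Both have $1/\beta$-variation at most $C_L$. We go through the terms of \eqref{eq:Euler} at the starting point $Z_j$.
\begin{itemize}
\item For words without the letter $0$, the coefficients agree exactly. Indeed, by \eqref{eq:g},
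$$g_{t_j}\rB_{t_j,t_{j+1}}g_{t_{j+1}}^{-1}=\rx^T_{t_j,t_{j+1}}.$$
They also agree for the word $0$.
\item For a word $i0$ with $i\ge1$, the first driver has coefficient $\int_{t_j}^{t_{j+1}}(\langle g_{t_j},e_i\rangle+B^i_{t_j,t})\,dt$. This is at most $C\eta\ell$ in absolute value by \eqref{eq:cycle}. The second has coefficient $o(1)$ by \eqref{eq:centre}. By integration by parts, the sum of the coefficients of $i0$ and $0i$ is the same for both drivers. So these words contribute at most $(C\eta\ell+o(1))\sigma/T$ to the difference.
\item All other words contribute at most $C_L(\sigma^2/T+T^{-2})=o(\sigma/T)$.
\item The remainders are at most $C_L\sigma^5$. This is $o(\sigma/T)$ because $4H>1$.
\end{itemize}
Let $\Phi_{s,t}$ be the flow of the equation for $\varphi$. We have shown that
$$
|Z_{j+1}-\Phi_{t_j,t_{j+1}}(Z_j)|\le(C\eta\ell+o(1))\,\sigma/T .
$$
Up to a time change, $\Phi$ is the flow of one deterministic equation, namely that for $\phi$. Its maps are therefore $C$-Lipschitz for $0\le s\le t\le2T$. A telescoping sum gives
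$$
|Z_j-\varphi_{t_j}|\le\sum_{i<j}\big|\Phi_{t_{i+1},t_j}(Z_{i+1})-\Phi_{t_{i+1},t_j}(\Phi_{t_i,t_{i+1}}(Z_i))\big|\le C\eta\sigma
$$
for large $T$. This proves \eqref{eq:nodes}.

\emph{Step 4: conclusion.} The $\beta$-H\"older norm of $\rB$ on a cycle is at most $6L$. By \eqref{eq:nodes}, $|V(y_{t_j})-A_j|\le C\sigma$. Lemma \ref{lem:linear} then yields
\begin{equation}\label{eq:local}
\max_{j<J}\|D-A_jB\|_{\beta;[t_j,t_{j+1}]}=o(1).
\end{equation}
If $\alpha=0$, then for $t$ in cycle $j$ we have $|D_t|\le|D_{t_j}|+|A_jB_{t_j,t}|+o(1)\le1+C\eta$, as required.

Let $\alpha>0$. By \eqref{eq:cycle}, \eqref{eq:nodes} and \eqref{eq:local}, $|D_t|\le CK$ for all $t\le T$. So $|D_{s,t}|\le C\eta|t-s|^\alpha$ when $t-s\ge\Lambda$. If $[s,t]$ lies in a main piece, then $|D_{s,t}|\le(1+C\eta)|t-s|^\alpha$ by \eqref{eq:cycle} and \eqref{eq:local}. Any other interval of length less than $\Lambda$ splits into at most five intervals. Each of these lies in a junction, in a correction, or in the first or last $\Lambda$ time units of a main piece. By \eqref{eq:short}, (d) and \eqref{eq:local}, $|D_{s,t}|\le C\eta|t-s|^\alpha$ in this case. This proves \eqref{eq:LB}.
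\end{proof}

\subsection{Proof of Theorem \ref{thm:RP}}

\begin{proof}
Let
$$
f(L)=-\log\bP\big[d_{\alpha;[0,L]}(\rId,\rB)\le1\big],\qquad\fc=\limsup_{L\to\infty}f(L)/L .
$$
The function $f$ is finite by the support theorem, and it is non-decreasing. By scaling,
\begin{equation}\label{eq:scale2}
\begin{gathered}
\bP\big[d_{\alpha;[0,L]}(\rId,\rB)\le\lambda\big]=e^{-f(\lambda^{-\gamma}L)},\\
\bP\big[d_\alpha(\rx,\rB)\le\lambda T^{-1/\gamma}\big]=\bP\big[d_{\alpha;[0,T]}(\rx^T,\rB)\le\lambda\big].
\end{gathered}
\end{equation}

\emph{Step 1: $0<\fc<\infty$.} The metric dominates the H\"older norm of the first level, so $\fc>0$ by Lemma \ref{lem:kappa}. The path $B$ is $L^{1/8}$-tame on $[0,L]$ with probability tending to $1$. By Lemma \ref{lem:pigeon}, there are patterns of probability at least $e^{-L}$ for all large $L$. Apply Proposition \ref{pro:glue} to one such pattern, with $\rx=\rId$ and $\eta=1/2$. On the resulting event, $\|\rB_{0,t}\|$ and the $\beta$-H\"older norms on the cycles are at most $C_L$. Hence $d_{\alpha;[0,T]}(\rId,\rB)\le C_L$ with probability at least $e^{-2T}$ for large $T$. By \eqref{eq:scale2}, $\fc<\infty$.

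\emph{Step 2: the upper bound and the existence of the limit.} In this step only, we use Section \ref{sec:translation} with $\nu=H-\alpha$. This is allowed because $0<\alpha<H\le1/2$. For $a\le T$, let $\cE_a=\{d_{\alpha;[0,a]}(\rx^T,\rB)\le1\}$. On $\cE_a$,
$$
|B_{s,t}|\le|t-s|^\alpha+C|t-s|^H\le C\omega(t-s),\qquad0\le s<t\le a .
$$
By Lemma \ref{lem:past}(ii), $\bP[\cE_T]\le2\bP[\cE_T\cap\{\tau_0\le C\}]$. On $\cE_a\cap\{\tau_0\le C\}$, the variable $\tau_a$ is also bounded by a constant.

Fix $\eta\in(0,1)$ and an integer $L$, and let $E=\{w:d_{\alpha;[0,L]}(\rId,\rw)\le1+\eta\}$. Its paths are $2$-tame. For large $T$, \eqref{eq:centre} shows that $\cE_{a+L+1}\subset\cE_a\cap\{B^{[a+1]}\in E\}$. Apply \eqref{eq:compB} with $\rho=1$ at the successive multiples $a$ of $L+1$. This gives
$$
\liminf_{T\to\infty}-\frac1T\log\bP[\cE_T]\ge\frac1{L+1}\Big(\sqrt{f((1+\eta)^{-\gamma}L)}-CL^{H-\alpha}\Big)_+^2 .
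$$
Since $H-\alpha<1/2$, taking the upper limit in $L$ and then letting $\eta\to0$ yields
\begin{equation}\label{eq:UB2}
\liminf_{T\to\infty}-T^{-1}\log\bP[\cE_T]\ge\fc .
\end{equation}
For $\rx=\rId$ this shows that $f(L)/L\to\fc$.

\emph{Step 3: a pattern inside the ball.} We return to the choice \eqref{eq:nu} and fix $\eta\in(0,1)$. Let $L_0$ be a large integer, and apply Lemma \ref{lem:tails}(iii) with $\mu=1/10$. With probability at least $\exp(-\fc L_0-o(L_0))$, both $d_{\alpha;[0,L_0]}(\rId,\rB)\le1$ and $N_{L_0}\le L_0^{1-\delta}$ hold. On this event, within distance $L_0^{1-\delta}$ of each end of $[0,L_0]$ there is an integer unit interval on which the $\beta$-H\"older norm of $\rB$ is at most $L_0^{1/10}$.

Take the most probable pair of positions for these two intervals, and restrict $B$ to the interval that they span. Its length is an integer $L=L_0-o(L_0)$. The restricted path is $L^{1/8}$-tame: for $s\le1$ by the choice of the ends, and for $s\ge1$ because $s^\alpha\le\omega(s)$.

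Let $\Sigma$ consist of $0$, $L$, and those points $\rho(1+\eta)^i$ and $L-\rho(1+\eta)^i$, $i\ge0$, that lie in $[0,L]$. Then $|\Sigma|\le C_\eta\log L$. By stationarity and Lemma \ref{lem:pigeon}, for arbitrarily large $L$ there is a pattern $E$ with $\bP[B\in E]\ge e^{-(\fc+\eta)L}$ and
$$
d_{\alpha;[0,L]}(\rId,\rw)\le1,\qquad\|\rw_{0,s}^{-1}\rw'_{0,s}\|\le\rho\qquad(w,w'\in E,\ s\in\Sigma).
$$
Turning back at an end of this pattern almost preserves the H\"older bound. More precisely, let $a\in\{0,L\}$, and let $u,v\in[0,L]$ be within distance $r$ of $a$. Then for $w,w'\in E$,
\begin{equation}\label{eq:fold}
\|\rw_{u,a}\rw'_{a,v}\|_n\le r^\alpha+2(\rho+\eta r)^\alpha+CL^{-6\gamma}.
\end{equation}
To see this, choose $v'\in\Sigma$ with $|v-v'|\le\rho+\eta r$. We have $\rw'_{a,v'}=e\,\rw_{a,v'}\,e'$ with $e,e'$ tiny. By \eqref{eq:tiny}, the left side of \eqref{eq:fold} is at most $\|\rw_{u,v'}\|_n+\|\rw'_{v',v}\|_n+CL^{-6\gamma}$. It remains to note that $|u-v|\le r$.

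\emph{Step 4: the lower bound.} Apply Proposition \ref{pro:glue} with $E_j=E$. The resulting event has probability at least $\exp(-(\fc+2\eta)T-o(T))$. We show that on this event
\begin{equation}\label{eq:goal}
d_{\alpha;[0,T]}(\rx^T,\rB)\le1+C\eta^\alpha+C\eta^{1/n},
\end{equation}
provided that $L$ and then $T$ are large. Let $s<t$ and $r=t-s$.

We begin with long intervals. We have $\|g_u\|\le C_L$ for all $u\le T$. By \eqref{eq:g} and \eqref{eq:conj},
$$
\|(\rx^T_{s,t})^{-1}\rB_{s,t}\|_n\le\|(\rx^T_{s,t})^{-1}g_s^{-1}\rx^T_{s,t}\|_n+\|g_t\|_n\le C_L\big(1+r^{(1-1/n)H}\big).
$$
Since $\alpha>(1-1/n)H$, this is at most $r^\alpha$ when $r\ge\Lambda$, for some $\Lambda$ independent of $T$.

For $r\le\Lambda$ we have $\|\rx^T_{s,t}\|\le o(1)r^\alpha$, so it suffices to bound $\|\rB_{s,t}\|_n$. If $r\le L^{-4\gamma}$, then $[s,t]$ meets at most three pieces, and $\|\rB_{s,t}\|\le3Lr^\beta\le3L^{-1}r^\alpha$.

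Suppose now that $L^{-4\gamma}\le r\le\Lambda$. For large $L$ we then have $\rho\le\eta r$ and $CL^{-6\gamma}\le\eta r^\alpha$. By \eqref{eq:short}, at a cost of $C\eta r^\alpha$ we may shrink $[s,t]$ until it is empty or both its ends lie in main pieces. We keep the original value of $r$. There are three cases.
\begin{itemize}
\item If $s$ and $t$ lie in the same main piece, then $\|\rB_{s,t}\|_n\le r^\alpha$.
\item If they lie in the two main pieces of one cycle, then $\rB_{s,t}=\rw_{u,L}\,e\,\rw'_{L,v}$, where $e$ is tiny and $L-u,L-v\le r$. Delete $e$ and apply \eqref{eq:fold} with $a=L$.
\item If they lie in cycles $i<j$, then $r\ge1$. Let $t_j'$ be the start of the forward piece of cycle $j$. A forward and a backward piece cancel up to tiny factors. After these factors are deleted, $\rB_{s,t_{i+1}}$ becomes $\rw_{u,0}$ and $\rB_{t_j',t}$ becomes $\rw'_{0,v}$, for some $w,w'\in E$ and $u,v\le r$. The factor between them is
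$$
b=\rB_{t_{i+1},t_j'}=g_{t_{i+1}}^{-1}\,\rx^T_{t_{i+1},t_j}\,g_{t_j}\,\rB_{t_j,t_j'},
$$
and $\|b\|\le C\eta$ for large $T$. Since $\|\rw'_{0,v}\|_n\le r^\alpha$, \eqref{eq:conj} shows that deleting $b$ costs at most $C\eta^{1/n}r^\alpha$. Now apply \eqref{eq:fold} with $a=0$.
\end{itemize}
This proves \eqref{eq:goal}. By \eqref{eq:scale2},
$$
\liminf_{\eps\to0}\eps^\gamma\log\bP\big[d_\alpha(\rx,\rB)\le\eps\big]\ge-(1+C\eta^\alpha+C\eta^{1/n})^\gamma(\fc+2\eta).
$$
Let $\eta\to0$ and combine with \eqref{eq:UB2}.
\end{proof}

\subsection{Limitations and further progress}

Both theorems identify the leading term of the logarithm only. They use the self-similarity and the prediction formula of fractional Brownian motion, and we make no claim for the general covariances considered in \cite{Sal20}.

A typical realisation of $\rB$ does not belong to $\cX$. Our results therefore do not give the constants for randomly centred balls, which govern random quantization. We also do not know whether, for $d\ge2$, the constant $\fc$ is strictly larger than the H\"older small ball constant of the first level.

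\section{Tubes around Lipschitz curves}\label{sec:curves}

The centres allowed in Theorem \ref{thm:RDE} include curves that no Cameron--Martin path can produce. For a word $I$ in the letters $1,\dots,d$, let $V_{[I]}$ and $e_{[I]}$ be the corresponding iterated Lie brackets of the vector fields and of the basis vectors.

\begin{corollary}\label{cor:Hor}
Let $H$, $\alpha$ and the vector fields be as in Theorem \ref{thm:RDE}, and let $k$ be a positive integer with $kH<1$. Let $\phi$ be a Lipschitz curve with $\phi_0=y_0$ and
\begin{equation}\label{eq:ODE}
\dot\phi_t=V_0(\phi_t)+\sum_{1\le|I|\le k}u_I(t)V_{[I]}(\phi_t)\qquad\text{for almost every }t\in[0,1],
\end{equation}
where the $u_I$ are bounded and measurable. Then \eqref{eq:main} holds. In particular, it holds for every Lipschitz curve from $y_0$ along which the brackets of $V_1,\dots,V_d$ of length at most $k$ span $\bR^m$.
\end{corollary}

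\begin{proof}
Let $u=\sum_Iu_Ie_{[I]}$, and solve $\dot\rx_t=\rx_t\otimes u(t)$ in $G$ with $\rx_0=\rId$. Each factor $u$ raises the tensor level by at most $k$, so level $i$ of $\rx_{s,t}$ is $O(|t-s|^{i/k})$. Hence $\|\rx_{s,t}\|\le C|t-s|^{1/k}$ and $\rx\in\cX$. Also $\rx_{s,t}=\rId+\int_s^tu(r)\,dr+O(|t-s|^2)$.

Let $\psi$ be the solution driven by $\rx$, and apply \eqref{eq:Euler}. The words of length at least two that contain $0$ contribute $o(t-s)$. So does the remainder, because $k\le3$. Thus, uniformly in $s$,
$$
\psi_{s,t}=\int_s^t\Big(V_0(\psi_s)+\sum_Iu_I(r)V_{[I]}(\psi_s)\Big)dr+o(t-s).
$$
It follows that $\psi$ solves \eqref{eq:ODE}. Therefore $\psi=\phi$, and Theorem \ref{thm:RDE} applies.

Under the spanning condition, the matrix with columns $V_{[I]}(\phi_t)$ has a right inverse that is continuous in $t$. Applying it to $\dot\phi_t-V_0(\phi_t)$ gives bounded coefficients $u_I$.
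\end{proof}

\begin{example}
Let $Y=(B^1,B^2,\mathcal A)$, where $\mathcal A=\frac12\int(B^1dB^2-B^2dB^1)$ is the L\'evy area. We cut off the vector fields far from the vertical axis, which does not affect thin tubes around it. Take the Euclidean norm, $\alpha=0$, and $\phi_t=(0,0,ct)$ with $c>0$. If $\frac14<H<\frac12$, Corollary \ref{cor:Hor} applies with $k=2$ and gives
$$
\log\bP\Big[\sup_{t\le1}|Y_t-\phi_t|\le\eps\Big]\sim\log\bP\Big[\sup_{t\le1}|B_t|\le\eps\Big].
$$
So prescribing the area costs nothing at leading order, whatever the value of $c$.

If $H=\frac12$, then on the tube the martingale $\mathcal A$ satisfies $\langle\mathcal A\rangle_1\le\eps^2/4$ and $\mathcal A_1\ge c-\eps$. For $\eps<c$, the exponential martingale inequality bounds the probability of the tube by $\exp(-2(c-\eps)^2/\eps^2)$. The right side of \eqref{eq:main} does not depend on $c$, so \eqref{eq:main} fails for large $c$. Here $\phi$ is driven by $\rx_t=\exp(ct[e_1,e_2])$, for which $\|\rx_{s,t}\|$ is a constant multiple of $|t-s|^{1/2}$. Thus the condition $kH<1$ cannot be relaxed to $kH\le1$, and $o(|t-s|^H)$ in the definition of $\cX$ cannot be relaxed to $O(|t-s|^H)$ in Theorem \ref{thm:RDE}.
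\end{example}

\end{document}
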